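# Many-body localization transition with power-law interactions: Cancellation of the logarithm in high-order resonances

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the many-body localization transition in $d$-dimensional disordered spin systems with $1/r^\alpha$ interactions. For $d\le\alpha<2d$, the predicted critical disorder $W_c\sim L^{2d-\alpha}\ln L$ owes its logarithm to high-order resonances, counted by analogy with a Bethe lattice. We carry out this count rigorously within the forward approximation, retaining spectral diffusion and the interference of all $p!$ orderings of a $p$-th order process. An exact identity converts the sum over orderings into a sum over trees and shows that the logarithm cancels. For $W>CL^{2d-\alpha}$, the number of resonances decays exponentially with their order, and the wavefunctions have zero fractal dimension. A matching lower bound, for $d<\alpha<2d$ and continuously distributed Ising couplings, fixes the threshold at $L^{2d-\alpha}$ up to a constant. For $\alpha>2d$ the expansion converges at a disorder independent of $L$.

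## I. Introduction

The theory of many-body localization (MBL) asks when Anderson localization [1] survives interactions at a finite energy density [2,3]. In polar molecules, solid-state spin defects and trapped ions, the interactions decay only as a power of the distance, $1/r^\alpha$. If $\alpha<2d$, resonant pairs of spins ("pseudospins") are coupled strongly enough to delocalize an infinite system at any disorder [4,5]. The critical disorder of a finite sample then grows with its linear size $L$, and a count of first-order resonances gives $W_c\sim L^{2d-\alpha}$ [6,7]. This count relies on spectral diffusion: each flip shifts the energies of other pairs and brings new ones into resonance.

Tikhonov and Mirlin [8] argued that higher-order resonances raise the threshold to

$$W_c\sim L^{2d-\alpha}\ln L ,\qquad d\le\alpha<2d. \tag{1}$$

The logarithm is the one known from the Bethe lattice [1,9]. A many-body system differs from that lattice in that the same flips can occur in different orders, with amplitudes that tend to cancel. According to Ref. [8], the energy shifts accumulated in a long process remove this cancellation. For $\alpha<d$, the threshold was left in the form $L^{2d-\alpha}\ln^\mu L$ with an unknown $\mu\le1$ [8,10]. Later work adopted this picture [11]. In a related quantum-dot model the analytical upper bound also contains a logarithm, although the numerical data do not show one [12].

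Two earlier treatments of the interference are closest to ours. Ros, Müller and Scardicchio [13] resummed permuted processes by means of an integral representation, but without spectral diffusion. Burin [14] included spectral diffusion in a semi-qualitative analysis of an infinite-range model. His $p$-th order estimate also has a logarithm that grows with $p$. By restricting the range of $p$, he arrived at a threshold containing the logarithm of the ratio of interaction to flip amplitude, and noted that no logarithm remains when the two are comparable.

In this paper we sum over the orderings exactly, for arbitrary Ising interactions and at every order. The model is

$$\hat H=\sum_i\epsilon_i\hat\sigma_i^z+\sum_{i<j}\left[U_{ij}\hat\sigma_i^z\hat\sigma_j^z+J_{ij}(\hat\sigma_i^+\hat\sigma_j^-+\hat\sigma_i^-\hat\sigma_j^+)\right] \tag{2}$$

on a periodic lattice of $N=L^d$ sites. The fields $\epsilon_i$ are independent and uniform in $[-W/2,W/2]$. The couplings are $U_{ij}=tu_{ij}/r_{ij}^\alpha$ and $J_{ij}=tv_{ij}/r_{ij}^\alpha$, with $|u_{ij}|,|v_{ij}|\le1$ and $t\le W$. The choice $u_{ij},v_{ij}=\pm1$ gives the model of Ref. [8].

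We work in the forward approximation [1,15], which keeps the lowest order in $J$ for each final state. Our main result concerns the mean number $\mathcal N_p$ of resonances of order $p$:

$$(cg)^p\le\mathcal N_p\le L^{2d}(Cg)^{p-1},\qquad g=tL^{2d-\alpha}/W . \tag{3}$$

Here and below, $c$ and $C$ are positive constants independent of $p$, $L$ and $W$. The upper bound holds for $0\le\alpha<2d$, every initial basis state and every realization of $u_{ij},v_{ij}$. It excludes the perturbative mechanism behind Eq. (1). The lower bound holds for $d<\alpha<2d$ and continuous $u_{ij}$, under the conditions given in Sec. IV B. The derivation involves no approximation beyond the forward one. It is not a proof of MBL for the exact eigenstates of Eq. (2).

Section II defines the resonances and recalls the origin of the logarithm. The sum over orderings is performed in Sec. III, and both bounds in Eq. (3) are derived in Sec. IV. Section V deals with the wavefunctions. In Sec. VI we summarize and turn to other ranges of $\alpha$.

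## II. High-order resonances and the Bethe-lattice logarithm

Fix a basis state $\nu$ with definite values of all $\sigma_i^z$. A *flip* $a=(i,j)$ raises a down spin $i$ and lowers an up spin $j$, with amplitude $J_a=J_{ij}$. We number all flips in the order of their lowest site index, breaking ties arbitrarily. A *process* of order $p$ is a set $S$ of $p$ flips without common spins. Performing a subset $T\subset S$ changes the diagonal energy by

$$E(T)=\sum_{a\in T}\Delta_a+\sum_{\{a,b\}\subset T}V_{ab}, \tag{4}$$

where, for $b=(i',j')$,

$$V_{ab}=4(U_{ii'}-U_{ij'}-U_{ji'}+U_{jj'}). \tag{5}$$

The second term of Eq. (4) accounts fully for spectral diffusion. The detuning $\Delta_a$ equals $2(\epsilon_i-\epsilon_j)$ plus a constant that depends on $\nu$ and $U$. At fixed couplings, the detunings in a process are therefore independent, with densities at most $1/2W$.

The contribution of $S$ to the wavefunction is

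$$\psi(S)=\Phi(S)\prod_{a\in S}(-J_a),\qquad \Phi(S)=\sum_\pi\prod_{k=1}^p\frac1{E_k^\pi}. \tag{6}$$

The sum runs over the $p!$ orderings of $S$, and $E_k^\pi$ is the energy after the first $k$ flips. The effective matrix element between the initial and final states is

$$M(S)=(-1)^{p-1}\prod_{a\in S}J_a\sum_\pi\prod_{k=1}^{p-1}\frac1{E_k^\pi}\bigg|_{E(S)=0}. \tag{7}$$

We reach the level crossing $E(S)=0$ by adjusting the detuning of the lowest-numbered flip, so $M(S)$ depends only on the other detunings. The process is *resonant* if its actual mismatch obeys $|E(S)|<|M(S)|$, and $\mathcal N_p$ is the mean number of resonant processes of order $p$. The threshold is the disorder at which $\mathcal N_p$ changes from exponential decay to exponential growth with $p$.

Because of small denominators, the amplitudes have infinite first absolute moments. We use moments of order $s<1$ [16], which require no cutoff. Any variable $\omega$ with density at most $1/2W$ satisfies

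$$\langle|\omega|^{-s}\rangle\le W^{-s}/(1-s). \tag{8}$$

On a Bethe lattice with connectivity $K$, each step thus contributes $K(J/W)^s/(1-s)$. The optimal choice $1-s\simeq1/\ln K$ gives Anderson's estimate $W_c\sim KJ\ln K$.

In the present problem, $K\sim L^{2d}$ and $J\sim tL^{-\alpha}$. Reference [8] cuts off the logarithm at the shift $Jp^{\alpha/d}$ accumulated in $p$ steps. This amounts to $\mathcal N_p\sim({\rm const}\cdot g\ln p)^p$, which yields Eq. (1) for $p\sim N$.

## III. Summation over orderings

Take all $\Delta_a$ large and positive for the moment. Then

$$\Phi(S)=\int_0^\infty\prod_{a\in S}d\tau_a\,e^{-\Delta_a\tau_a}\prod_{\{a,b\}}e^{-V_{ab}\min(\tau_a,\tau_b)} . \tag{9}$$

Indeed, in the sector $\tau_{\pi_1}>\dots>\tau_{\pi_p}>\tau_{\pi_{p+1}}\equiv0$, the exponent is $-\sum_kE_k^\pi(\tau_{\pi_k}-\tau_{\pi_{k+1}})$. Integration over this sector gives the term $\pi$ of Eq. (6).

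Each pair factor can be split as

$$e^{-V_{ab}\min(\tau_a,\tau_b)}=e^{-V_{ab}\tau_b}+e^{-V_{ab}\tau_a}\,\Theta(\tau_b-\tau_a)\left[1-e^{-V_{ab}(\tau_b-\tau_a)}\right], \tag{10}$$

with $\Theta$ the step function. We apply this splitting along a depth-first search, a device known from tree expansions of sums over graphs [17,18]:

1. Visit the lowest-numbered unvisited flip and call it a root.
2. At the current flip $a$, take the lowest-numbered unvisited $b$ not yet tested from $a$. Test it by applying Eq. (10). In the first term, stay at $a$. In the second term, make $b$ a child of $a$ and move to $b$. Repeat.
3. When nothing is left to test from $a$, return to its parent and continue with step 2. If $a$ is a root, go to step 1.

Each term of the expansion produces a spanning forest $F$ on $S$, with every tree rooted at its lowest-numbered flip. Every spanning forest arises exactly once, namely by choosing the second term precisely when the tested pair is an edge of $F$.

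Some pairs are never tested. Let $\{a,b\}$ be one of them, with $a$ visited first. Then $b$ must have been visited before the search finally left $a$, so $b$ is a descendant of $a$. The step functions along the tree enforce $\tau_b>\tau_a$, and the pair factor is simply $e^{-V_{ab}\tau_a}$.

Thus every pair supplies a factor $e^{-V_{ab}\tau_c}$, where $c\in\{a,b\}$ is determined by $F$. We absorb these factors into shifted detunings $\tilde\Delta_c$. The only remaining factors are $\Theta(x_b)(1-e^{-V_bx_b})$, one for each non-root $b$. Here $V_b$ is the coupling of $b$ to its parent, and $x_b$ is $\tau_b$ minus the time of the parent. Setting $x_r=\tau_r$ for the roots, we have

$$\sum_c\tilde\Delta_c\tau_c=\sum_b\omega_bx_b,\qquad \omega_b=\sum_{c\in D_b}\tilde\Delta_c, \tag{11}$$

where $D_b$ consists of $b$ and its descendants. The integrals over the $x_b$ factorize and give

$$\Phi(S)=\sum_F\ \prod_{{\rm roots}\ r}\frac1{\omega_r}\ \prod_{\text{non-roots}\ b}\frac{V_b}{\omega_b(\omega_b+V_b)} . \tag{12}$$

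Both sides are rational functions, so the identity extends to arbitrary detunings.

If $F$ is a single tree, then $\omega_r=E(S)$. All other denominators involve proper subsets of the detunings and do not vanish identically at $E(S)=0$. Taking the residue there, we find

$$M(S)=(-1)^{p-1}\prod_{a\in S}J_a\sum_{\rm trees}\ \prod_{b\ne r}\frac{V_b}{\omega_b(\omega_b+V_b)} . \tag{13}$$

As a check, take $p=3$, $J_a=1$, $(\Delta_1,\Delta_2,\Delta_3)=(-9,1,2)$ and $(V_{12},V_{13},V_{23})=(1,2,3)$. The six orderings give $-\frac8{63}-\frac7{90}+\frac14=\frac{19}{420}$. The three trees give $\frac1{35}+\frac1{140}+\frac1{105}=\frac{19}{420}$.

Equation (13) shows where the Bethe-lattice analogy fails. The accumulated shifts, however large, enter only as additive constants in the $\omega_b$, and disappear upon integration over the detunings. Each factor decays as $1/\omega^2$ beyond the scale of a *single* coupling $V_b$. No logarithmic energy window opens as $p$ grows.

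## IV. Scaling of the critical disorder

### A. Upper bound

Fix the couplings and choose $1/2<s<1$. Then

$$\int d\omega\left|\frac{V}{\omega(\omega+V)}\right|^s=B_s|V|^{1-s},\qquad B_s=\int\frac{dx}{|x(x+1)|^s}<\infty. \tag{14}$$

Convergence at the poles requires $s<1$, and convergence at infinity requires $s>1/2$. For the Bethe-lattice factor $1/\omega$, no value of $s$ achieves both.

We apply the inequality $|\sum z|^s\le\sum|z|^s$ to Eq. (13). In each tree we integrate over the detunings, taking parents before children. When the turn of $\Delta_b$ comes, it appears only in $\omega_b$. Therefore

$$\langle|M(S)|^s\rangle\le|J_r|^s\sum_{\rm trees}\ \prod_{b\ne r}\frac{B_s}{2W}|J_b|^s|V_b|^{1-s}. \tag{15}$$

Since $M(S)$ does not depend on $\Delta_r$, the conditional probability of a resonance is at most $\min(1,|M|/W)\le|M/W|^s$.

To sum over processes, we introduce

$$\kappa=\frac{B_s}{2W}\max_a\sum_b|J_b|^s|V_{ab}|^{1-s},\qquad Q_s=\sum_a|J_a/W|^s . \tag{16}$$

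The non-root flips can be labeled in $(p-1)!$ ways, and there are $p^{p-2}$ labeled trees. For each tree we sum over its flips without restrictions, starting from the leaves. Each non-root contributes at most $\kappa$, so

$$\mathcal N_p\le Q_s\frac{p^{p-1}}{p!}\kappa^{p-1}\le Q_s(e\kappa)^{p-1}. \tag{17}$$

It remains to express $\kappa$ through the lattice sums

$$\Lambda_J=\max_i\sum_j|J_{ij}|^s,\qquad\Lambda_U=\max_i\sum_j|U_{ij}|^{1-s}. \tag{18}$$

For a fixed spin $i$, the sum of $|J_{i'j'}|^s(|U_{ii'}|^{1-s}+|U_{ij'}|^{1-s})$ over down spins $i'$ and up spins $j'$ is at most $\Lambda_J\Lambda_U$. By Eq. (5), the sum over $b$ in Eq. (16) is then at most $2\cdot4^{1-s}\Lambda_J\Lambda_U$. We obtain, for arbitrary coupling matrices,

$$\mathcal N_p\le Q_s\left(\frac{W_s}{W}\right)^{p-1},\qquad W_s=4^{1-s}eB_s\Lambda_J\Lambda_U . \tag{19}$$

The same bound holds if all processes with a common final state are added coherently. With our numbering, their roots all contain the lowest flipped site. The total matrix element is independent of the field on that site, and its $s$-th absolute power is at most $\sum_S|M(S)|^s$.

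For $\alpha<2d$ we can choose $1/2<s<\min(1,d/\alpha)$. Then $\Lambda_J\le Ct^sL^{d-\alpha s}$ and $\Lambda_U\le Ct^{1-s}L^{d-\alpha(1-s)}$, which gives

$$W_s\le CtL^{2d-\alpha},\qquad Q_s\le Cg^sL^{2d(1-s)} . \tag{20}$$

Since also $Q_s\le L^{2d}$, this proves the upper bound in Eq. (3).

At $W=2W_s$, the probability that $\nu$ has any resonance of order above $p$ is at most $2^{1-p}L^{2d}$. Resonances thus stop at orders $O(\ln L)$. According to Eq. (1), this disorder would lie deep in the ergodic phase at large $L$, with resonances proliferating at $p\sim L^d$.

### B. Lower bound

In this subsection $d<\alpha<2d$ and $|v_{ij}|=1$. The $u_{ij}$ are independent and uniform in $[-1,1]$, and we average over them too. We assume that $\nu$ has zero magnetization, that $p\le N/4$, and that $W/t$ exceeds a sufficiently large constant.

Following the physical picture of Refs. [6,7], we consider chains of successive real resonances. We must show that the other orderings neither cancel such a chain nor cause the same process to be counted too often.

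Take an ordered sequence of disjoint flips and relabel them $1,\dots,p$. Let $e_k$ be the energy of the first $k$ flips at the level crossing, with $e_0=e_p=0$. The change of variables from the detunings to $e_1,\dots,e_{p-1},E(S)$ has unit Jacobian. Put $\gamma=tL^{-\alpha}$, let $\delta$ be a small constant, and consider the region

$$\delta\gamma\le e_k\le2\delta\gamma\quad(0<k<p),\qquad|E(S)|<\delta\gamma . \tag{21}$$

Since $\sum_j|U_{ij}|\le Ct$, every flip has $|\epsilon_i-\epsilon_j|\le Ct$ in this region. The probability density there is consequently at least $(4W)^{-p}$ for every realization of the $u_{ij}$. For a lower bound we may therefore fix the $e_k$ and let the $u_{ij}$ keep their original distribution.

In another ordering $\pi$, the flip $a$ changes the energy by

$$e_a-e_{a-1}+\sum_{b>a,\ b\ {\rm before}\ a}V_{ab}-\sum_{b<a,\ b\ {\rm after}\ a}V_{ab}. \tag{22}$$

Only pairs inverted by $\pi$ enter this expression.

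We cut $\pi$ at every $k$ for which its first $k$ flips are $\{1,\dots,k\}$. This divides it uniquely into irreducible orderings of intervals $I$ of labels. Hence

$$\sum_\pi\prod_{k<p}\frac1{E_k^\pi}=Z_p\prod_{k<p}\frac1{e_k},\qquad Z_p=\sum_{\rm partitions}\ \prod_I\zeta_I, \tag{23}$$

where the sum runs over partitions of $\{1,\dots,p\}$ into intervals, and

$$\zeta_I=\sum_{\pi\ {\rm irreducible\ on}\ I}\ \ \prod_{k\in I,\ k<\max I}\frac{e_k}{E_k^\pi}. \tag{24}$$

For one-point intervals, $\zeta_I=1$. We write $\hat\zeta_I$ and $\hat Z_p$ for the same sums with all terms replaced by their absolute values. By Eq. (22), $\hat\zeta_I$ depends only on couplings within $I$.

Let us estimate $\hat\zeta_I$ for an interval of $n\ge2$ flips. Place each flip at the site of its down spin, and divide the sample into dyadic cubes of side $2^{-m}L$, with $m\ge0$. For a given $\pi$, consider the moment just before $a$ is performed. Take the largest cube in which $a$ is the lowest unperformed label of $I$, and call its level $m_a$.

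The sequence of these cubes determines $\pi$, because the next flip is always the lowest unperformed label in the next cube. For $\theta>d/\alpha$ it follows that

$$\sum_\pi\prod_{a\in I}2^{-\theta\alpha m_a}\le\Big(\sum_{m\ge0}2^{(d-\theta\alpha)m}\Big)^n\le C^n. \tag{25}$$

If $m_a\ge1$, the parent cube contains a flip $b<a$ that is performed after $a$. Join $a$ to one such $b$. These links point to lower labels, so they form a forest in the graph of inverted pairs.

For irreducible $\pi$ this graph is connected. Indeed, a label lying between two inverted labels is inverted with at least one of them. The components are therefore intervals, and more than one component would make $\pi$ reducible. We can thus complete the forest to a spanning tree of inverted pairs.

For each edge of this tree, keep the coupling between the two down spins random, and fix all other couplings. The $n-1$ variables $V_{ab}$ on the tree are then independent. Their densities are at most $C2^{-\alpha m_a}/\gamma$ on the original links and at most $C/\gamma$ on the added ones.

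By Eq. (22), the $n-1$ intermediate energies are affine functions of these variables, with an integer matrix. The matrix is invertible, since the $V_{ab}$ can be recovered from the energy increments by removing leaves one at a time. Every subset of its rows therefore has a minor of absolute value at least one.

This gives two bounds on the probability that $|E_k^\pi|\le\gamma\lambda_k$ for all $k$. Using all rows, it is at most $C^n\prod_a2^{-\alpha m_a}\prod_k\lambda_k$. Using only the rows with $\lambda_k<1$, it is at most $C^n\prod_k\min(1,\lambda_k)$. The geometric mean of these bounds, with weights $\theta$ and $1-\theta$, is

$$C^n\prod_a2^{-\theta\alpha m_a}\prod_k\min(\lambda_k,\lambda_k^\theta). \tag{26}$$

Choose $d/\alpha<\theta<q<1$. Integration of Eq. (26) against $\prod_kq\lambda_k^{-q-1}d\lambda_k$ converges and bounds $\langle\prod_k|\gamma/E_k^\pi|^q\rangle$. Summing over $\pi$ with Eq. (25), we obtain

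$$\langle\hat\zeta_I^{\,q}\rangle\le(C\delta^q)^{n-1}. \tag{27}$$

By Markov's inequality, for sufficiently small $\delta$ the event $A_I=\{\hat\zeta_I>8^{1-n}\}$ has probability at most $8^{-n}$.

We now use the Lovász local lemma [19]. Suppose that each $A_I$ is independent of the family of all events not adjacent to it, and that ${\rm Prob}(A_I)\le y_I\prod_{I'\sim I}(1-y_{I'})$ for some $0\le y_I<1$. The lemma states that none of the events occurs with probability at least $\prod_I(1-y_I)$.

Here adjacency means that the intervals overlap, and we take $y_I=4^{-n}$. The intervals containing a given label have total weight at most $\sum_{n\ge2}n4^{-n}<1/2$, so their product of $1-y_I$ exceeds $1/2$. The hypothesis holds, and with probability at least $2^{-p}$ we have $\hat\zeta_I\le8^{1-n}$ for all $I$. We call the sequence *good* if this is true and Eq. (21) is satisfied. A given sequence is good with probability at least $(\delta\gamma/8W)^p$.

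For a good sequence, the recursion

$$Z_k=Z_{k-1}+\sum_{n=2}^k\zeta_{[k-n+1,k]}Z_{k-n},\qquad Z_0=1,$$

gives $Z_k\ge Z_{k-1}/2$ by induction, because $\sum_{n\ge2}8^{1-n}2^{n-1}=1/3$. Similarly, $\hat Z_k\le2\hat Z_{k-1}$. Thus

$$Z_p\ge2^{1-p},\qquad\hat Z_p\le2^{p-1}. \tag{28}$$

The first inequality rules out cancellation. All $|J_a|$ are at least $c\gamma$, so for $4\delta\le c$ we get $|M(S)|\ge c\gamma>|E(S)|$, and the process is resonant.

The second inequality limits overcounting. Any ordering of the same process that satisfies Eq. (21) contributes at least $2^{1-p}$ to $\hat Z_p$. A process therefore has at most $4^p$ good orderings.

There are at least $(N/4)^{2p}$ ordered sequences, and we conclude that

$$\mathcal N_p\ge4^{-p}\left(\frac N4\right)^{2p}\left(\frac{\delta\gamma}{8W}\right)^p=(cg)^p. \tag{29}$$

This completes the derivation of Eq. (3). The threshold for the proliferation of resonances is $W_c\sim tL^{2d-\alpha}$.

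## V. Wavefunction statistics

### A. Inverse participation ratio

The forward wavefunction has $\psi_\nu=1$. Its amplitude $\psi_{\nu'}$ on another basis state is the sum of $\psi(S)$ over the processes leading to $\nu'$.

We average Eq. (12) as in Sec. IV A, using Eq. (8) for the roots. After the disjointness constraints are dropped, the sum over forests is at most the exponential of the sum over rooted trees. Moreover, $\sum_{p\ge1}p^{p-1}\kappa^{p-1}/p!\le e$ for $e\kappa\le1$. For $W\ge W_s$ this yields

$$\Big\langle\sum_{\nu'}|\psi_{\nu'}|^s\Big\rangle\le\exp\left(\frac{eQ_s}{1-s}\right). \tag{30}$$

Let $P_2=\sum|\psi_{\nu'}|^4/\|\psi\|^4$ be the inverse participation ratio. Since $\|\psi\|\ge1$, normalization can only reduce the left-hand side of Eq. (30). Monotonicity of the Rényi entropies then gives $-\ln P_2\le(1-s/2)^{-1}\ln\sum|\psi_{\nu'}|^s$. With Jensen's inequality and Eq. (20), we find

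$$\langle-\ln P_2\rangle\le Cg^sL^{2d(1-s)}\ll L^d . \tag{31}$$

An ergodic state would have $-\ln P_2\simeq L^d\ln2$. The forward wavefunctions instead have zero fractal dimension for all $W\ge CtL^{2d-\alpha}$. This includes the window up to $tL^{2d-\alpha}\ln L$ that Eq. (1) assigns to the ergodic phase.

### B. Repeated flips of a spin

One may ask whether the logarithm returns when a spin flips several times, as in a chain of single-particle hops. Let us admit every set of oriented bonds that contains no cycle and uses each spin at most $\ell$ times, with $\ell$ fixed. A repeated bond counts as a cycle. Equations (4) and (5) remain valid with $U_{ii}=0$.

Group the allowed orderings according to the order of the flips on each spin. There are at most $\ell^{2p}$ groups. Within a group, each pair of flips sharing a spin acquires a factor $\Theta(\pm(\tau_b-\tau_a))$ in Eq. (9). For such a pair, the right-hand side of Eq. (10) becomes

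$$\Theta(\tau_b-\tau_a)e^{-V_{ab}\tau_a}\qquad\text{or}\qquad e^{-V_{ab}\tau_b}-\Theta(\tau_b-\tau_a)e^{-V_{ab}\tau_b}.$$

The search proceeds as before. Some forests drop out, and an edge between flips sharing a spin carries the factor $1/\omega_b$ or $-1/(\omega_b+V_b)$.

In the absence of cycles, the detunings have a joint density at most $(2W)^{-p}$, supported in a box of side $4W$. Each root and each new edge factor therefore contributes at most $2W^{-s}/(1-s)$ to the average. The sum of $|J_b|^s$ over oriented bonds sharing a spin with a given flip is at most $4\Lambda_J$. Thus Eq. (30) holds with $Q_s$ replaced by $2\ell^2N\Lambda_J/W^s$, provided

$$\ell^2\left[\frac{2W_s}{W}+\frac{8e\Lambda_J}{(1-s)W^s}\right]\le1. \tag{32}$$

For $g\le1$, the second term is $O(L^{d(1-2s)})$ and vanishes at large $L$. These processes change only the constants in Eq. (31) and in its range of validity.

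## VI. Summary and outlook

We have expressed the sum over all orderings of a many-body process as a sum over trees. Spectral diffusion leaves enough of the cancellation between orderings intact to remove the Bethe-lattice logarithm. In the forward approximation, resonances decay exponentially with their order for $W>CtL^{2d-\alpha}$. For $d<\alpha<2d$ and continuous Ising couplings, their mean number grows exponentially for $W<ctL^{2d-\alpha}$.

The general criterion (19) also covers other interactions.

- **For $0\le\alpha<d$,** Eq. (20) improves the bound $\mu\le1$ on the power of the logarithm to $\mu\le0$, within the same approximation. If the Ising couplings are multiplied by $\lambda\gg1$, the choice $1-s=1/\ln\lambda$ gives $W_s\le CtL^{2d-\alpha}\ln\lambda$, since $B_s\simeq4/(1-s)$. This agrees with the estimate of Ref. [14].
- **For $\alpha=2d$,** the choice $s=1/2+1/\ln L$ gives $W_s\le Ct\ln^3L$.
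- **For $\alpha>2d$,** both sums in Eq. (18) converge if $1/2<s<1-d/\alpha$. Then $W_s\le Ct$, and the number of resonances per spin decays exponentially with $p$, uniformly in $L$.
- **If the Ising couplings decay with a different exponent $\beta$,** $W_s$ stays bounded whenever $\max(1/2,d/\alpha)<s<1-d/\beta$. Such an $s$ exists exactly when
$$d<\beta/2\qquad\text{and}\qquad d<\alpha\beta/(\alpha+\beta). \tag{33}$$
Yao *et al.* [5] proposed these as necessary conditions for localization with anisotropic couplings, on the basis of few-spin resonances. Equation (19) shows that they are sufficient at all orders of the forward expansion.

Our constants are too crude for a comparison with the exact diagonalization of Ref. [8], where a logarithm improved the scaling of the data for $d=1$, $\alpha=3/2$ and $L\le16$. We note, however, that the relevant lattice sums are far from asymptotic at those sizes. The combination $(\sum_jr_{ij}^{-3/4})^2/\sqrt L$ tends to a constant, yet it grows by a factor of $1.56$ between $L=8$ and $L=16$, while $\ln L$ grows by a factor of $1.33$. Such corrections could imitate a logarithm.

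Two effects remain outside our analysis. The first is self-energy corrections and other processes containing cycles. We do not expect them to restore the mechanism of Eq. (1), which relies on denominators much larger than the flip amplitude, but we have not proved this. The second is non-perturbative delocalization by ergodic inclusions [20,21]. It is expected to operate even for $\alpha>2d$ [8,11] and may place the ultimate ergodicity threshold above the one found here. Our bounds show that any growth of $W_c/L^{2d-\alpha}$ with $L$ must originate beyond the forward expansion.
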